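# A pressure-robust, divergence-free cut finite element method of arbitrary order for the Stokes problem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Divergence-free finite elements for the Stokes problem lose pressure robustness when the no-slip condition is imposed on a boundary that cuts the mesh. We construct a symmetric cut finite element method whose velocity is pointwise divergence-free and exactly invariant under gradient forces. It combines the mixed ghost penalty of Frachon, Hansbo, Nilsson and Zahedi with a local elimination of the boundary pressure. We prove optimal velocity estimates that involve neither the pressure nor the viscosity, an optimal pressure estimate up to the boundary, and an $O(h^{-2})$ condition number bound. The results hold on every bounded Lipschitz domain in dimension $d\ge2$, uniformly in the cut, for Brezzi–Douglas–Marini elements of degree $k\ge1$ and Scott–Vogelius elements of degree $k\ge d$.

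## 1. Introduction

Let $\Omega\subset\mathbb R^d$ be a bounded connected Lipschitz domain with boundary $\Gamma$ and outer normal $n$. For $\nu>0$ and $f\in L^2(\Omega)^d$, let $(u,p)\in H_0^1(\Omega)^d\times L_0^2(\Omega)$ solve

$$-\nu\Delta u+\nabla p=f,\qquad \operatorname{div}u=0 .\tag{1}$$

Adding a gradient to $f$ does not change $u$. A discretization with the same property is called *pressure-robust* [14]. Without it, the velocity error contains a pressure error multiplied by $\nu^{-1}$.

On fitted meshes, divergence-free elements are pressure-robust. On unfitted meshes the test functions have $v\cdot n\neq0$ on $\Gamma$, so that $(\nabla\phi,v)_\Omega=(\phi,v\cdot n)_\Gamma$ need not vanish when $\operatorname{div}v=0$. This paper solves the problem of restoring pressure robustness while keeping optimal accuracy and stability for arbitrary cuts.

### Previous results

For a Darcy interface problem, Frachon, Hansbo, Nilsson and Zahedi [9] replaced the pressure ghost penalty $s(p,q)$ by the mixed term $s(\operatorname{div}v,q)$. This controls small cuts without perturbing the divergence constraint. For (1) with an unfitted boundary, the following is known.

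- Liu, Neilan and Olshanskii [19] analysed a Scott–Vogelius method that is divergence-free outside an $O(h)$ boundary strip. Its velocity estimate depends on the pressure.
- Burman, Hansbo and Larson [4] analysed a lowest-order method on smooth domains that is divergence-free everywhere. They observed that pressure robustness fails.
- Frachon, Nilsson and Zahedi [10] applied the mixed ghost penalty to (1), without an error analysis. They also found that pressure robustness can fail for divergence-free velocities.
- Liu, Neilan and Otus [20] mitigated the same defect in a boundary correction method by adding a multiplier.
- The strongest higher-order result is that of Neilan, Olshanskii and von Wahl [22]. Their isoparametric method is divergence-free, and they prove optimal velocity rates on smooth two-dimensional domains, including the geometry error. A higher-order multiplier mitigates the loss of pressure robustness but does not remove it. The pressure requires post-processing, and its proved $L^2$ rate is then suboptimal by half an order.

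Pressure-robust unfitted estimates are known when no essential boundary cuts the mesh. Ji and Wang [13] treat a two-dimensional Stokes interface problem at lowest order. Badia et al. [1] treat Darcy flow with pure pressure boundary conditions. The cut exterior calculus of [7] includes a numerical study of pressure robustness, but its theory is restricted to natural boundary conditions.

### What is new

To my knowledge, the method below is the first for (1) with an unfitted no-slip boundary that is proved to be both pressure-robust and optimally convergent, at any order. For smooth $u$ it satisfies

$$\operatorname{div}u_h=0,\qquad \|\nabla_h(u-u_h)\|_\Omega+\nu^{-1}\|p_h-\Pi_hp\|_\Omega\le Ch^k\|u\|_{H^{k+1}(\Omega)},$$

where $\Pi_hp$ is an optimal-order approximation of $p$. The analysis also goes beyond [22] in other respects. It covers all dimensions, Lipschitz boundaries and solutions of minimal regularity, and it gives the optimal $L^2$ pressure rate without post-processing.

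### The idea

Restricting the test space cannot work in general. Let $d=2$, and suppose that no nonconstant polynomial is constant on an arc of $\Gamma$. Let $v$ be piecewise polynomial and orthogonal in $L^2(\Omega)^2$ to all gradients. On a triangle whose interior meets $\Gamma$, the field $v$ is divergence-free and tangent to $\Gamma$. Its polynomial stream function is constant on an arc, so $v=0$ on that triangle.

We therefore change the equations. On a boundary patch of size $O(h)$, integrating (1) along segments gives

$$p=\text{const}+\Phi f+\nu\,\Phi\Delta u ,$$

where $\Phi$ is an averaged line integral. We insert this into the boundary term $(p,v\cdot n)_\Gamma$. The part $\Phi f$ is data. The part $\nu\Phi\Delta u$ scales like a Nitsche term and joins the viscous form. One unknown constant per patch remains. In the volume, the mixed ghost penalty of [9] lets the discrete pressure absorb the rest of a gradient force exactly.

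Several other ingredients are borrowed. Ghost penalties are due to Burman [3], their restriction to macro-elements to [16], and $H(\operatorname{div})$ interior penalty methods to [5]. A separate boundary pressure is used in [4, 20], and the operator $\Pi_h$ appears in [1]. Modifying the load to gain pressure robustness is Linke's idea [17]. The operator $\Phi$ is a regularized Poincaré operator [6]. Our treatment of low regularity follows ideas of [15, 18].

## 2. The method and the main results

We write $(\cdot,\cdot)_A$ and $\|\cdot\|_A$ for the $L^2(A)$ product and norm. The $H^t(A)$ seminorm is $|\cdot|_{t,A}$, and $|\cdot|_t=|\cdot|_{t,\mathbb R^d}$.

### 2.1 Domain, mesh and spaces

There are $L,r_0>0$ such that every $x_0\in\Gamma$ has a *chart*. This means that, after a rigid motion taking $x_0$ to $0$,

$$\Omega\cap B(0,r_0)=\{y:\ y_d>\theta(y')\}\cap B(0,r_0),$$

with $\theta$ an $L$-Lipschitz function and $\theta(0)=0$.

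Take a conforming simplicial mesh of a polytope containing $\overline\Omega$ in its interior. Its closed elements have diameter at most $h\le 1$ and contain balls of radius $\varrho h$. Nothing is assumed about how $\Gamma$ meets the mesh.

An element $T$ is *active* if $T\cap\Omega\ne\emptyset$, *interior* if $T\subset\Omega$, and *cut* if it is active but not interior. The union of the active elements is $\Omega_h$. A *chain* is a sequence of distinct active elements in which consecutive elements share a face. A face of an active element is *free* if no other active element shares it. Free faces do not meet $\Omega$.

We treat two velocity spaces together.

- **BDM, $k\ge1$.** The *cells* are the active elements. The space $V_h$ consists of the cellwise $P_k$ vector fields with continuous normal components across shared faces.
- **Scott–Vogelius, $k\ge d$.** The *cells* are the $d+1$ simplices obtained by splitting each active element at its barycentre. The space $V_h$ consists of the continuous cellwise $P_k$ vector fields.

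In both cases $Q_h$ is the space of discontinuous cellwise $P_{k-1}$ functions. No boundary conditions are built into the spaces.

Let $\mathcal F_h$ be the set of faces shared by two cells. For $F=S\cap S'$, with $n_F$ pointing from $S$ to $S'$, put $[v]=v|_S-v|_{S'}$ and let $\{v\}$ be the average. The cellwise gradient is $\nabla_h$. The polynomial on $\mathbb R^d$ that agrees with $v$ on a cell $S$ is $v_S$. Set

$$\Gamma_S=(\Gamma\cap\operatorname{int}S)\cup\{x\in\Gamma\cap\partial S:\ n(x)=n_S(x)\},$$

where $n_S$ is the outer normal of $S$. These sets partition $\Gamma$ up to a null set. Values on $\Gamma_S$ are taken from $S$. For a union $K$ of cells, put $\Gamma_K=\bigcup_{S\subset K}\Gamma_S$.

### 2.2 Boundary patches

Let $\mathcal M$ be a family of pairwise disjoint sets of active elements, called *patches*, which together contain all cut elements. We identify a patch with the union of its elements. The family is *$N$-admissible* if each $M\in\mathcal M$ satisfies the following.

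- **(P1)** $M$ has at most $N$ elements, and any two are joined by a chain in $M$.
- **(P2)** $M$ contains an interior element $T_M$, called its *root*, and an element with a free face.
- **(P3)** There is a ball $B_M\subset\Omega$ of radius at least $h/N$, with $\operatorname{diam}(M\cup B_M)\le Nh$, such that the segment $[z,x)$ lies in $\Omega$ for all $z\in B_M$ and $x\in\Gamma\cap M$.

This does not restrict the cut. Lemma 2 constructs such a family for all small $h$, with $N$ depending only on $d,\varrho,L$.

Let $\Lambda_h$ consist of the functions $\mu$ on $\Gamma$ that equal a constant $\mu_M$ on each $\Gamma_M$. Define

$$Y_h=\Big\{(q,\mu)\in Q_h\times\Lambda_h:\int_\Omega q=0\Big\},\qquad |\mu|_\Lambda^2=h^d\sum_M\mu_M^2,\qquad \|(q,\mu)\|^2=\|q\|_{\Omega_h}^2+|\mu|_\Lambda^2 .$$

### 2.3 The method

Let $\mathcal F_g\subset\mathcal F_h$ contain the faces whose two cells belong to the same patch. On $Q_h$ define

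$$s_h(q,r)=\sum_{F\in\mathcal F_g}\sum_{j=0}^{k-1}h^{2j+1}\big([\partial_{n_F}^jq],[\partial_{n_F}^jr]\big)_F,\qquad (q,r)_h=(q,r)_\Omega+s_h(q,r).$$

These forms act componentwise on matrices, and $\|q\|_h^2=(q,q)_h$. Define $\Pi_h:L^2(\Omega)\to Q_h$ by

$$(\Pi_h\phi,q)_h=(\phi,q)_\Omega\qquad\text{for all }q\in Q_h.\tag{2}$$

It is well defined by (7) below. Taking $q=1$ shows that it preserves integrals over $\Omega$.

For $g\in L^2(\Omega)^d$, define the *local potential*

$$\Phi g(x)=\frac1{|B_M|}\int_{B_M}\int_0^1 g\big(x+\tau(z-x)\big)\cdot(x-z)\,d\tau\,dz,\qquad x\in\Gamma_M.\tag{3}$$

For $v\in V_h$, put $\Psi v=\Phi(\Delta v_S)$ on $\Gamma_S$. This is a polynomial depending only on $v_S$, and it vanishes if $k=1$. Set

$$\begin{aligned}
J(w,v)&=h^{-1}\sum_{F\in\mathcal F_h}([w],[v])_F+h^{-1}(w,v)_\Gamma,\\
c(w,v)&=\sum_{F\in\mathcal F_h}(\{\partial_{n_F}w\},[v])_{F\cap\Omega}+(\partial_nw,v)_\Gamma-(\Psi w,v\cdot n)_\Gamma,\\
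a_h(w,v)&=(\nabla_hw,\nabla_hv)_h-c(w,v)-c(v,w)+\gamma J(w,v),\\
b_h(v;q,\mu)&=-(\operatorname{div}v,q)_\Omega-s_h(\operatorname{div}v,q)+(\mu,v\cdot n)_\Gamma .
\end{aligned}$$

The first two terms of $b_h$ are the stabilized form of [9].

**Method.** Find $u_h\in V_h$ and $(p_h,\lambda_h)\in Y_h$ such that

$$\begin{aligned}
\nu a_h(u_h,v)+b_h(v;p_h,\lambda_h)&=(f,v)_\Omega-(\Phi f,v\cdot n)_\Gamma&&\text{for all }v\in V_h,\\
b_h(u_h;q,\mu)&=0&&\text{for all }(q,\mu)\in Y_h.
\end{aligned}\tag{4}$$

All integrals are assumed to be evaluated exactly. Section 7 treats approximation of the domain. Quadrature errors are not analysed.

### 2.4 Results

Throughout, $\mathcal M$ is $N$-admissible, $h\le h_0$ and $\gamma\ge\gamma_0$. The thresholds $h_0,\gamma_0$ depend only on $d,k,\varrho,N,L,r_0$. Constants in $\lesssim$ and $\simeq$ may also depend on $\gamma$, on $\Omega$ and on Sobolev indices. They never depend on $h$, $\nu$, the data or the cut.

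**Theorem 1 (structure and stability).**

(a) Problem (4) has a unique solution. It satisfies $\operatorname{div}u_h=0$ on $\Omega_h$ and $\int_{\Gamma_M}u_h\cdot n=0$ for every patch $M$.

(b) For any $\phi\in H^1(\Omega)\cap L^2_0(\Omega)$, replacing $f$ by $f+\nabla\phi$ leaves $u_h$ unchanged and replaces $p_h$ by $p_h+\Pi_h\phi$.

(c) Normalize $\nu=1$, and give $V_h\times Y_h$ the norm $(\|v\|_{\Omega_h}^2+\|(q,\mu)\|^2)^{1/2}$. Every eigenvalue $\kappa$ of the symmetric operator defined by (4) satisfies $1\lesssim|\kappa|\lesssim h^{-2}$.

Let $\mathbb P$ be the orthogonal projection of $L^2(\Omega)^d$ onto $(\nabla H^1(\Omega))^\perp$. The field $\nu^{-1}\mathbb Pf$ is the Stokes operator applied to $u$, so it depends on $u$ alone. Define

$$\mathcal E=\|\nabla_h(u-u_h)\|_\Omega+J(u_h,u_h)^{1/2}+\nu^{-1}\|p_h-\Pi_hp\|_{\Omega_h}.$$

**Theorem 2 (error estimates).**

(a) If $u\in H^{1+\sigma}(\Omega)^d$ with $1\le\sigma\le k$, then $\mathcal E\lesssim h^\sigma\|u\|_{H^{1+\sigma}(\Omega)}$.

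(b) Suppose in addition that the Stokes problem on $\Omega$ is $H^2$-regular, meaning that its velocity solution operator is bounded from $L^2$ to $H^2$. Then $\|u-u_h\|_\Omega\lesssim h^{1+\sigma}\|u\|_{H^{1+\sigma}(\Omega)}$.

(c) If $u\in H^{1+\sigma}(\Omega)^d$ with $0\le\sigma<1$, then
$$\mathcal E\lesssim h^\sigma\|u\|_{H^{1+\sigma}(\Omega)}+h\|\nu^{-1}\mathbb Pf\|_\Omega .$$
Moreover, $\mathcal E\to0$ as $h\to0$ for every $f\in L^2(\Omega)^d$.

(d) If $p\in H^\sigma(\Omega)$ with $0\le\sigma\le k$, then $\|p-p_h\|_\Omega\lesssim h^\sigma\|p\|_{H^\sigma(\Omega)}+\nu\mathcal E$.

## 3. Preliminaries

### 3.1 Standard tools

We use bounded extension operators $H^t(\Omega)\to H^t(\mathbb R^d)$, Brezzi's theory of saddle-point problems [2], and the following facts.

**Right inverse of the divergence** [11, §III.3]. Each $q\in L_0^2(\Omega)$ equals $\operatorname{div}w$ for some $w\in H_0^1(\Omega)^d$ with $\|\nabla w\|_\Omega\le C_\Omega\|q\|_\Omega$. The same holds on any bounded domain that is star-shaped with respect to a ball. There the constant depends only on $d$ and on the ratio of the domain's diameter to the ball's radius.

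**Bramble–Hilbert lemma** [8]. Let $D$ be a ball of radius $\simeq h$, and let $w\in H^t(D)$ with $0\le t\le m+1$. Some $\pi\in P_m$ satisfies $h^j|w-\pi|_{j,D}\lesssim h^t|w|_{t,D}$ for all integers $0\le j\le t$.

**Gauss formula** (see [21, Theorem 16.3]). For a cell $S$ and $\xi\in W^{1,1}_{\rm loc}(\mathbb R^d)^d$,

$$\int_{S\cap\Omega}\operatorname{div}\xi=\int_{\Gamma_S}\xi\cdot n+\int_{\partial S\cap\Omega}\xi\cdot n_S.\tag{5}$$

**Traces.** The charts give $|\Gamma\cap B(y,r)|\lesssim r^{d-1}$ for all $y$ and $r\lesssim h$. They also give $|\Gamma\cap B(x,h)|\gtrsim h^{d-1}$ for $x\in\Gamma$. Let $D_S$ be the ball of radius $(N+3)h$ about the barycentre of $S$. These balls have bounded overlap, and

$$h\|w\|_{\Gamma\cap S}^2+h\|w\|_{\partial S}^2\lesssim\|w\|_{D_S}^2+h^2\|\nabla w\|_{D_S}^2,\qquad w\in H^1(D_S).\tag{6}$$

The bound on $\Gamma\cap S$ follows by integrating along vertical segments of length $h$ in a chart.

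**Ghost penalty.** The $L^2$ norms of a polynomial of bounded degree on cells or balls of size $\simeq h$, at mutual distance $\lesssim h$, are equivalent. By Taylor expansion, the contribution of $F=S\cap S'$ to $s_h(q,q)$ is therefore $\simeq\|q_S-q_{S'}\|_S^2$. Every cell of a patch is linked to the root through boundedly many faces of $\mathcal F_g$. Hence, as in [9, 16],

$$\|q\|_h\simeq\|q\|_{\Omega_h},\qquad q\in Q_h.\tag{7}$$

**Interpolation.** Let $I_hw$ be the continuous elementwise $P_k$ field whose value at each Lagrange node $a$ is that of the $L^2(B(a,h))$ projection of $w$ onto $P_k^d$. This operator reproduces $P_k^d$ and satisfies $\|(I_hw)_S\|_{D_S}\lesssim\|w\|_{D_S}$. Thus, for integers $j$ with $0\le j\le t\le k+1$,

$$h^j|w-(I_hw)_S|_{j,D_S}\lesssim h^t|w|_{t,D_S}.\tag{8}$$

On $V_h$ put $\|v\|_{1,h}^2=\|\nabla_hv\|_{\Omega_h}^2+J(v,v)$. Inverse estimates and (6) give

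$$\|v\|_{1,h}\lesssim h^{-1}\|v\|_{\Omega_h}.\tag{9}$$

**The elements.** For an element face $F$, let $\omega_F$ be the product of the piecewise affine hat functions of its $d$ vertices. Both families have the following properties.

- **(V1)** $V_h$ contains the continuous elementwise $P_k$ fields, $\operatorname{div}V_h\subset Q_h$, and $v|_T\in H^1(T)^d$ for all $v\in V_h$ and active $T$.
- **(V2)** For each face $F$ of an active element and either choice of $n_F$, there is $\zeta_F\in V_h$ supported in the elements containing $F$, with $|\zeta_F|\lesssim1$ and $\zeta_F\cdot n_F\ge\omega_F$ on $F$. Its normal component vanishes on all other element faces.
- **(V3)** If $T$ is active, $r\in Q_h$ and $\int_Tr=0$, there is $v\in V_h$ supported in $T$ with $v\cdot n_T=0$ on $\partial T$, $\operatorname{div}v=r$ on $T$, and $\|v\|_T\lesssim h\|r\|_T$.

For (V2), take the lowest-order Raviart–Thomas function in the BDM case and $\omega_Fn_F$ in the Scott–Vogelius case. Property (V3) is classical for BDM [2]. For Scott–Vogelius it is the local surjectivity theorem of Guzmán and Neilan [12].

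### 3.2 Geometry

**Lemma 1.** Fix $K\ge1$ and let $h$ be small in terms of $K,L,r_0$. The constants below may depend on $K$.

(i) For each $x\in\overline\Omega$ there is a ball $B(z_0,2h)\subset\Omega$, with $|z_0-x|\lesssim h$, such that $[z,y)\subset\Omega$ whenever $z\in B(z_0,2h)$, $y\in\overline\Omega$ and $|y-x|\le Kh$.

(ii) Any two active elements at distance at most $Kh$ are joined by a chain of $\lesssim1$ elements. If both are interior, the chain can be chosen so that $\int_{F\cap\Omega}\omega_F\gtrsim h^{d-1}$ for every face $F$ that it crosses.

*Proof.* (i) If $\operatorname{dist}(x,\Gamma)>(K+2)h$, take $z_0=x$. Otherwise use the chart at a nearest boundary point. Then $|y|\le Ah$ with $A=2K+2$. Put $z_0=(0,(L+2)(A+2)h)$. For $z\in B(z_0,2h)$,

$$z_d-y_d\ge(L+1)(A+2)h>L|z'-y'| .$$

The height above the graph of $\theta$ therefore increases strictly along the segment from $y$ to $z$.

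(ii) Call the elements $T$ and $T'$. Choose balls $B(x,r)\subset T\cap\Omega$ and $B(y,r)\subset T'\cap\Omega$, with $r=\varrho h$ if both elements are interior. Take $z_0$ from (i), with $K+2$ in place of $K$. For $|e|<r$, the polygonal path with vertices $x+e$, $z_0+e$, $y+e$ lies in $\Omega$.

For almost every $e$, this path avoids the $(d-2)$-skeleton of the mesh and has its vertices in element interiors. Fix such an $e$ with $|e|<r/2$. After deleting loops, the elements visited form a chain. It lies in a ball of radius $\lesssim h$, so it has $\lesssim1$ elements.

If the path crosses $F$ at $a$, then $B(a,r/2)\subset\Omega$. When $r=\varrho h$, the set $F\cap\Omega$ thus contains $a+\tau(F-a)$ with $\tau=\varrho/4$. Since $\omega_F(a+\tau(b-a))\ge\tau^d\omega_F(b)$ for $b\in F$, we obtain

$$\int_{F\cap\Omega}\omega_F\ge\tau^{2d-1}\int_F\omega_F\gtrsim h^{d-1}.\qquad∎$$

**Lemma 2.** There is $N=N(d,\varrho,L)$ such that an $N$-admissible family exists for all sufficiently small $h$.

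*Proof.* Let $T$ be cut and choose $x\in T\cap\Gamma$. An element containing the point $z_0$ of Lemma 1(i) is interior. By Lemma 1(ii), it is joined to $T$ by a chain of bounded length.

In the chart at $x$, let $y=(0,-2(L+1)h)$. The ball $B(y,2h)$ misses $\Omega$, so $B(y,h)$ misses $\Omega_h$. A generic segment from the interior of $T$ to $B(y,h)$ first leaves $\Omega_h$ through a free face. Thus $T$ belongs to a chain-connected set $C_T$ of at most $N_1=N_1(d,\varrho,L)$ active elements that satisfies (P2).

Choose a maximal pairwise disjoint subfamily of the sets $C_T$ as initial patches. By maximality, every cut element is within $N_1$ chain steps of an initial patch. Now repeat the following $N_1$ times: attach each unassigned active element that shares a face with a current patch to one such patch.

All cut elements are then assigned. Each patch is chain-connected and has at most $N_1(d+2)^{N_1}$ elements. Finally, Lemma 1(i) supplies the balls in (P3). ∎

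**Lemma 3.** For each $v\in V_h$ there is $v^c\in H_0^1(\Omega)^d$, extended by zero, with

$$h^{-1}\|v-v^c\|_{\Omega_h}+\|\nabla v^c\|_\Omega\lesssim\|v\|_{1,h}.$$

In particular, $\|v\|_{\Omega_h}\lesssim\|v\|_{1,h}$.

*Proof.* For active $T$, let $m_T$ be the mean of $v$ on $T$, and put

$$\eta_T^2=\|\nabla v\|_T^2+h^{-1}\sum_{F\in\mathcal F_h,\,F\subset\partial T}\|[v]\|_F^2+h^{-1}\|v\|_{\Gamma_T}^2 .$$

Let $\hat\eta_T^2$ be the sum of $\eta_{T'}^2$ over the active elements within distance $Ch$ of $T$, for a sufficiently large fixed $C$. Then $\sum_T\hat\eta_T^2\lesssim\|v\|_{1,h}^2$.

Poincaré's inequality and an inverse estimate give $\|v-m_T\|_{L^\infty(T)}\lesssim h^{1-d/2}\eta_T$. Hence $|m_T-m_{T'}|\lesssim h^{1-d/2}(\eta_T+\eta_{T'})$ when $T$ and $T'$ share a face. By Lemma 1(ii), $|m_T-m_{T'}|\lesssim h^{1-d/2}\hat\eta_T$ for all active $T'$ within distance $2h$ of $T$.

Suppose $T$ is cut or touches a cut element. That cut element contains a point $x\in\Gamma$, and $|\Gamma\cap B(x,h)|\gtrsim h^{d-1}$. So some active $T'$ within distance $2h$ of $T$ has $|\Gamma_{T'}|\gtrsim h^{d-1}$. For this element $|m_{T'}|\lesssim h^{1-d/2}\eta_{T'}$, and therefore $|m_T|\lesssim h^{1-d/2}\hat\eta_T$.

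Let $v^c$ be continuous and elementwise affine. Give it the value $0$ at the vertices of cut elements. At every other vertex, give it the value $m_{T'}$ for some active $T'$ containing that vertex. Then $v^c$ has compact support in $\Omega$. Its vertex values on any $T$ differ from $m_T$ by $\lesssim h^{1-d/2}\hat\eta_T$. Thus $h^{-1}\|v-v^c\|_T+\|\nabla v^c\|_T\lesssim\hat\eta_T$. Square and sum. The last assertion follows from Friedrichs' inequality for $v^c$. ∎

## 4. The local potential

For $\phi\in H^1(\Omega)$, let $\bar\phi\in\Lambda_h$ equal the mean of $\phi$ over $B_M$ on $\Gamma_M$. Put $U_M=\Omega\cap\operatorname{conv}(M\cup B_M)$. These sets have bounded overlap, and $U_M\subset D_S$ for each cell $S\subset M$.

**Lemma 4.** For $g\in L^2(\Omega)^d$ and $\phi\in H^1(\Omega)$,

$$\|\Phi g\|_{\Gamma_M}\lesssim h^{1/2}\|g\|_{U_M},\qquad \Phi\nabla\phi=\phi-\bar\phi\quad\text{on }\Gamma .$$

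*Proof.* Substitute $y=x+\tau(z-x)$ in (3). By (P3), $y\in U_M$. Also $dz=\tau^{-d}dy$ and $|x-z|=|x-y|/\tau\le Nh$. Hence

$$|\Phi g(x)|\le\frac1{|B_M|}\int_{U_M}|g(y)|\,|x-y|\int_{|x-y|/(Nh)}^\infty\tau^{-d-1}d\tau\,dy\lesssim\int_{U_M}\frac{|g(y)|}{|x-y|^{d-1}}\,dy .$$

By the Cauchy–Schwarz inequality,

$$|\Phi g(x)|^2\lesssim\int_{U_M}|x-y|^{\frac12-d}dy\int_{U_M}|g(y)|^2|x-y|^{\frac32-d}dy .$$

The first factor is $\lesssim h^{1/2}$. Summing over dyadic shells and using $|\Gamma\cap B(y,r)|\lesssim r^{d-1}$ gives $\int_{\Gamma_M}|x-y|^{3/2-d}\,ds(x)\lesssim h^{1/2}$. Integration over $\Gamma_M$ proves the bound.

If $\phi$ is smooth on $\overline\Omega$ and $g=\nabla\phi$, the inner integral in (3) equals $\phi(x)-\phi(z)$. This proves the identity for smooth $\phi$. It extends to $H^1(\Omega)$ by density. ∎

For a field $\xi\in L^2(\Omega)^d$ with boundary values in $L^2(\Gamma)^d$, define $R\xi\in L^2(\Omega)^d$ by

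$$(g,R\xi)_\Omega=(g,\xi)_\Omega-(\Phi g,\xi\cdot n)_\Gamma\qquad\text{for all }g\in L^2(\Omega)^d .$$

The load in (4) is $(f,Rv)_\Omega$. The operator $R$ is used only in the analysis. Lemma 4 gives

$$\|R\xi-\xi\|_\Omega\lesssim h^{1/2}\|\xi\|_\Gamma.\tag{10}$$

For $v\in V_h$ and $\phi\in H^1(\Omega)$, summing (5) gives $(\nabla\phi,v)_\Omega=-(\phi,\operatorname{div}v)_\Omega+(\phi,v\cdot n)_\Gamma$. Lemma 4 and (2) now yield the central identity

$$(\nabla\phi,Rv)_\Omega=-(\phi,\operatorname{div}v)_\Omega+(\bar\phi,v\cdot n)_\Gamma=b_h(v;\Pi_h\phi,\bar\phi).\tag{11}$$

The second equality uses the mixed form of the ghost penalty and $\operatorname{div}v\in Q_h$.

Define

$$V_h^0=\Big\{v\in V_h:\int_{\Gamma_M}v\cdot n=0\ \text{ for all }M\Big\},\qquad Z_h=\{v\in V_h^0:\ \operatorname{div}v=0\text{ on }\Omega_h\}.$$

For $v\in V_h^0$, identity (11) says that $Rv\in H(\operatorname{div};\Omega)$ has zero normal trace and that $\operatorname{div}Rv=\operatorname{div}v$.

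## 5. Stability

### 5.1 The viscous form

To apply $a_h$ to smooth fields, let $W=H^2(\mathbb R^d)^d\times V_h$. We write a pair $\xi=(w,v)$ as $w+v$ and evaluate it as that sum, with two conventions. The ghost penalty acts on $v$ only, and $\Psi\xi=\Phi\Delta w+\Psi v$. Then $a_h$ is a symmetric bilinear form on $W$. Put

$$\begin{aligned}
|\xi|_\partial^2&=h\sum_{F\in\mathcal F_h}\|\{\nabla_h\xi\}\|_F^2+h\|\nabla_h\xi\|_\Gamma^2+h\|\Psi\xi\|_\Gamma^2,\\
\|\xi\|_*^2&=\|\nabla_h\xi\|_{\Omega_h}^2+s_h(\nabla_hv,\nabla_hv)+J(\xi,\xi)+|\xi|_\partial^2 .
\end{aligned}$$

**Lemma 5.** Let $\xi,\eta\in W$, $v\in V_h$, and $w\in H^t(\mathbb R^d)^d$ with $2\le t\le k+1$. Then

$$|a_h(\xi,\eta)|\lesssim\|\xi\|_*\|\eta\|_*,\qquad \|v\|_*\simeq\|v\|_{1,h},\qquad a_h(v,v)\gtrsim\|v\|_{1,h}^2,\tag{12}$$

$$\|w-I_hw\|_*\lesssim h^{t-1}|w|_t,\tag{13}$$

$$|a_h(w,\xi)+(\Delta w,R\xi)_\Omega|\lesssim h^{-1/2}\|w\|_\Gamma\,\|\xi\|_*.\tag{14}$$

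*Proof.* The Cauchy–Schwarz inequality gives $|c(\xi,\eta)|\le2|\xi|_\partial J(\eta,\eta)^{1/2}$, and continuity follows.

By Lemma 4 and an inverse estimate,

$$h\|\Psi v\|_{\Gamma_S}^2\lesssim h^2\|\Delta v_S\|_{D_S}^2\lesssim\|\nabla v\|_S^2 .$$

With (6) this gives $|v|_\partial\lesssim\|\nabla_hv\|_{\Omega_h}$. Using (7), we obtain the norm equivalence and

$$a_h(v,v)\ge c_1\|\nabla_hv\|_{\Omega_h}^2-c_2\|\nabla_hv\|_{\Omega_h}J(v,v)^{1/2}+\gamma J(v,v),$$

with $c_1,c_2>0$ independent of $\gamma$. Coercivity follows for $\gamma\ge\gamma_0:=1+c_2^2/(2c_1)$.

For (13), note that $\Psi(w-I_hw)=\Phi\Delta\big(w-(I_hw)_S\big)$ on $\Gamma_S$. This term is bounded by Lemma 4 and (8). The ghost contribution of $F=S\cap S'$ is

$$\lesssim|w-(I_hw)_S|_{1,D_S}^2+|w-(I_hw)_{S'}|_{1,D_{S'}}^2 .$$

This and all remaining terms are bounded by (6) and (8).

Finally, integrate by parts with (5) and use the definition of $R$. This gives

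$$-(\Delta w,R\xi)_\Omega=(\nabla w,\nabla_h\xi)_\Omega-c(w,\xi).$$

Therefore $a_h(w,\xi)+(\Delta w,R\xi)_\Omega=-c(\xi,w)+\gamma J(w,\xi)$. Since $J(w,w)=h^{-1}\|w\|_\Gamma^2$, estimate (14) follows. ∎

### 5.2 The inf-sup condition

We must prescribe the divergence on all of $\Omega_h$ and, at the same time, the fluxes through the pieces $\Gamma_M$. The free faces make this possible: divergence produced outside $\Omega$ can leave through them.

**Lemma 6.** For each patch $M$ and $r\in Q_h$ there is $v\in V_h$, supported in $M$, with

$$\operatorname{div}v=r\ \text{ on }M,\qquad\|v\|_M\lesssim h\|r\|_M,\qquad\int_{\Gamma_M}v\cdot n=\int_{M\cap\Omega}r .$$

Its normal component vanishes on every face between $M$ and an active element outside $M$.

*Proof.* For each element $T$ of $M$, follow a chain in $M$ from $T$ to an element with a free face, and leave through that face. Add the functions $\zeta_F$ of all faces crossed, including the free face. Scale each so that its flux through the whole face, in the direction of travel, is $\int_Tr$.

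Summing over $T$ gives a field $v'$ with $\int_T\operatorname{div}v'=\int_Tr$ for every element $T$ of $M$. Moreover,

$$\|v'\|_M\lesssim h^{1-d/2}\sum_{T\subset M}\Big|\int_Tr\Big|\lesssim h\|r\|_M .$$

Correct $r-\operatorname{div}v'$ on each element by (V3). The flux identity follows from (5), because free faces do not meet $\Omega$. ∎

**Lemma 7.** For each $q\in Q_h$ with $\int_\Omega q=0$ there is $v\in V_h^0$ with $\operatorname{div}v=q$ on $\Omega_h$ and $\|v\|_{1,h}\lesssim\|q\|_{\Omega_h}$.

*Proof.* Call a *block* either a patch or a single active element belonging to no patch. An element of the second kind is interior, and we regard it as its own root. For a block $K$ and a field $\xi$ in $V_h+H^1(\mathbb R^d)^d$, put

$$\beta_K(\xi)=\sum_{T\subset K}\int_{\partial T\cap\Omega}\xi\cdot n_T=\int_{K\cap\Omega}\operatorname{div}\xi-\int_{\Gamma_K}\xi\cdot n.\tag{15}$$

Only faces between different blocks contribute to the sum.

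*Step 1: interpolation.* Choose $w\in H_0^1(\Omega)^d$ with $\operatorname{div}w=q$ in $\Omega$ and $\|\nabla w\|_\Omega\le C_\Omega\|q\|_\Omega$. Extend it by zero and let $v_0=I_hw$. Since $w=0$ on $\Gamma$, estimates (6) and (8) with $t=1$ give

$$\|v_0\|_{1,h}^2+h^{-1}\sum_{F\in\mathcal F_h}\|w-v_0\|_F^2\lesssim\|q\|_\Omega^2 .$$

*Step 2: correcting the fluxes between blocks.* Let $F$ be a face between different blocks $K$ and $K'$, with $n_F$ pointing out of $K$. Put

$$\varepsilon_F=\int_{F\cap\Omega}(w-v_0)\cdot n_F .$$

Join the root of $K$ to the root of $K'$ by the chain of Lemma 1(ii). Orient the faces $G$ that it crosses in the direction of travel, and set

$$z_F=\sum_G\frac{\zeta_G}{\int_{G\cap\Omega}\zeta_G\cdot n_G}.$$

The denominators are $\gtrsim h^{d-1}$, so $\|z_F\|_{\Omega_h}\lesssim h^{1-d/2}$. The flux $\int_{\partial T\cap\Omega}z_F\cdot n_T$ equals $1$ for the first element of the chain, $-1$ for the last, and $0$ for every other element. Hence $v_1=v_0+\sum_F\varepsilon_Fz_F$ satisfies

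$$\beta_K(v_1)=\beta_K(w)=\int_{K\cap\Omega}q\qquad\text{for every block }K.\tag{16}$$

Each $z_F$ is supported within distance $\lesssim h$ of $F$, so these supports have bounded overlap. Therefore

$$\|v_1-v_0\|_{\Omega_h}^2\lesssim h^{2-d}\sum_F\varepsilon_F^2\lesssim h\sum_F\|w-v_0\|_F^2\lesssim h^2\|q\|_\Omega^2 .$$

By (9), $\|v_1\|_{1,h}\lesssim\|q\|_\Omega$.

*Step 3: correcting the divergence.* Let $r=q-\operatorname{div}v_1$. By (16), $r$ has zero mean on each single-element block, and we apply (V3) there. On each patch we apply Lemma 6. Adding these local fields to $v_1$ gives $v$ with $\operatorname{div}v=q$ on $\Omega_h$. By (9), $\|v\|_{1,h}\lesssim\|q\|_{\Omega_h}$.

The local fields change no $\beta_K$. So (15) and (16) give $\int_{\Gamma_M}v\cdot n=0$ for every patch. ∎

**Lemma 8.** For $v\in V_h$ and $(q,\mu)\in Y_h$,

$$|b_h(v;q,\mu)|\lesssim\big(\|\operatorname{div}v\|_h+h^{-1/2}\|v\|_\Gamma\big)\|(q,\mu)\|\lesssim\|v\|_{1,h}\|(q,\mu)\|,$$

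and

$$\sup_{0\ne v\in V_h}\frac{b_h(v;q,\mu)}{\|v\|_{1,h}}\gtrsim\|(q,\mu)\| .$$

*Proof.* The upper bounds follow from $|\Gamma_M|\lesssim h^{d-1}$ and (7).

Call the supremum $\Sigma$. Lemma 7, applied to $-q$, gives $v$ with $b_h(v;q,\mu)=\|q\|_h^2$ and $\|v\|_{1,h}\lesssim\|q\|_{\Omega_h}$. Hence $\|q\|_{\Omega_h}\lesssim\Sigma$.

Next apply Lemma 6 on each patch, with $r=\mu_Mh^d/|T_M|$ on $T_M$ and $r=0$ elsewhere. The sum $v$ of the resulting fields has flux $h^d\mu_M$ through $\Gamma_M$, and $\|v\|_{1,h}\lesssim|\mu|_\Lambda$ by (9). Thus

$$|\mu|_\Lambda^2=b_h(v;q,\mu)+(\operatorname{div}v,q)_h\lesssim(\Sigma+\|q\|_{\Omega_h})\,|\mu|_\Lambda .\qquad∎$$

### 5.3 Proof of Theorem 1

(a) Unique solvability follows from (12), Lemma 8 and Brezzi's theorem. By the divergence theorem, $b_h(v;1,1)=0$ for every $v\in V_h$. So if $b_h(v;\cdot)$ vanishes on $Y_h$, it vanishes on all of $Q_h\times\Lambda_h$.

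Testing with $(\operatorname{div}v,0)$ and using (7) gives $\operatorname{div}v=0$ on $\Omega_h$, as in [9]. Testing with $(0,\mu)$ gives $v\in V_h^0$. The kernel of $b_h$ is therefore exactly $Z_h$, and $u_h\in Z_h$.

(b) By (11), the triple $(0,\Pi_h\phi,\bar\phi)$ solves (4) with load $\nabla\phi$. The claim follows from linearity and uniqueness.

(c) Let $\mathcal A$ be the symmetric form of (4), and let $\|\cdot\|_0$ be the norm in the statement. For $X=(v,q,\mu)$ put $\|X\|_1^2=\|v\|_{1,h}^2+\|(q,\mu)\|^2$. Lemma 3 and (9) give $\|X\|_0\lesssim\|X\|_1\lesssim h^{-1}\|X\|_0$. By Brezzi's theorem, $\mathcal A$ is uniformly bounded and inf-sup stable in $\|\cdot\|_1$. For an eigenpair $(\kappa,X)$ we therefore have

$$\|X\|_1\lesssim\sup_{X'\neq0}\frac{\mathcal A(X,X')}{\|X'\|_1}\lesssim|\kappa|\,\|X\|_1,\qquad|\kappa|\,\|X\|_0^2=|\mathcal A(X,X)|\lesssim h^{-2}\|X\|_0^2.\qquad∎$$

## 6. Error analysis

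All estimates follow from a comparison with a smooth field that need not satisfy any of the equations. For $w\in H^t(\mathbb R^d)^d$ with $2\le t\le k+1$, and for $\pi\in L_0^2(\Omega)$, put

$$\begin{aligned}
\mathcal D_t(w)&=h^{t-1}|w|_t+\|\operatorname{div}w\|_\Omega+h^{-1/2}\|w\|_\Gamma,\\
\mathcal R(w,\pi)&=\sup_{0\ne v\in V_h^0}\frac{(\nu^{-1}f+\Delta w,Rv)_\Omega+\nu^{-1}(\pi,\operatorname{div}v)_\Omega}{\|v\|_{1,h}} .
\end{aligned}$$

**Lemma 9.** There is $w_h\in Z_h$ with $\|w-w_h\|_*\lesssim\mathcal D_t(w)$. Moreover,

$$\|w-u_h\|_*+\nu^{-1}\|p_h-\Pi_h\pi\|_{\Omega_h}\lesssim\mathcal D_t(w)+\mathcal R(w,\pi).\tag{17}$$

*Proof.* We have $s_h(\operatorname{div}v,\operatorname{div}v)\le d\,s_h(\nabla_hv,\nabla_hv)$ on $V_h$. Hence (13) gives

$$\|\operatorname{div}I_hw\|_h+h^{-1/2}\|I_hw\|_\Gamma\lesssim\mathcal D_t(w).$$

By Lemma 8 there is $y\in V_h$ with $b_h(y;\cdot)=b_h(I_hw;\cdot)$ on $Y_h$ and $\|y\|_{1,h}\lesssim\mathcal D_t(w)$. Take $w_h=I_hw-y$.

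For $v\in V_h^0$ the multiplier term in (4) vanishes. Using (2), we get

$$\begin{aligned}
&a_h(u_h-w_h,v)-\nu^{-1}(p_h-\Pi_h\pi,\operatorname{div}v)_h\\
&\quad=\big[(\nu^{-1}f+\Delta w,Rv)_\Omega+\nu^{-1}(\pi,\operatorname{div}v)_\Omega\big]-\big[a_h(w,v)+(\Delta w,Rv)_\Omega\big]+a_h(w-w_h,v).
\end{aligned}$$

By (12) and (14), the modulus of the right side is $\lesssim(\mathcal R(w,\pi)+\mathcal D_t(w))\|v\|_{1,h}$.

Taking $v=u_h-w_h\in Z_h$ and using coercivity gives the velocity bound. Then take $v$ from Lemma 7 with $\operatorname{div}v=p_h-\Pi_h\pi$. With (7), this gives the pressure bound. ∎

### Proof of Theorem 2(a)

Let $w\in H^{1+\sigma}(\mathbb R^d)^d$ be a bounded extension of $u$. Since $\nabla p=f+\nu\Delta u\in L^2(\Omega)^d$, we have $p\in H^1(\Omega)$. By (11), $\mathcal R(w,p)=0$. Also $\mathcal D_{1+\sigma}(w)=h^\sigma|w|_{1+\sigma}$. Now (17) gives

$$\mathcal E+\|w-u_h\|_*\lesssim h^\sigma\|u\|_{H^{1+\sigma}(\Omega)}.\qquad∎\tag{18}$$

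### Proof of Theorem 2(b)

Let $e=w-u_h\in W$, with $w$ as above. For $v\in Z_h$, equations (14), (11) and (4) give

$$a_h(w,v)=-(\Delta u,Rv)_\Omega=\nu^{-1}(f,Rv)_\Omega=a_h(u_h,v).$$

Thus $a_h(e,\cdot)=0$ on $Z_h$. By (10) and (11), the field $Re=u-Ru_h$ is orthogonal to $\nabla H^1(\Omega)$.

Solve $-\Delta z+\nabla r=Re$ and $\operatorname{div}z=0$ with $z\in H_0^1(\Omega)^d$. By regularity, $r\in H^1(\Omega)$ and $z$ has an extension with $|z|_2\lesssim\|Re\|_\Omega$. Lemma 9 gives $z_h\in Z_h$ with $\|z-z_h\|_*\lesssim h\|Re\|_\Omega$. By (14) and the symmetry of $a_h$,

$$\|Re\|_\Omega^2=-(\Delta z,Re)_\Omega=a_h(z,e)=a_h(z-z_h,e)\lesssim h\|Re\|_\Omega\|e\|_* .$$

By (10), $\|e-Re\|_\Omega\lesssim h\|e\|_*$. Hence $\|e\|_\Omega\lesssim h\|e\|_*$, and (18) completes the proof. ∎

For part (c) we need a conforming companion that preserves the divergence.

**Lemma 10.** For each $v\in V_h^0$ there is $Ev\in H_0^1(\Omega)^d$ with $\operatorname{div}Ev=\operatorname{div}v$ in $\Omega$ and

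$$\|\nabla Ev\|_\Omega+h^{-1}\|Rv-Ev\|_\Omega\lesssim\|v\|_{1,h}.$$

*Proof.* Let $g=Rv-v^c$, with $v^c$ from Lemma 3. Then $g\in H(\operatorname{div};\Omega)$ has zero normal trace. By (10) and Lemma 3,

$$h^{-1}\|g\|_\Omega+\|\operatorname{div}g\|_\Omega\lesssim\|v\|_{1,h}.$$

Let $\chi_a$ be the hat function of a vertex $a$ of an active element. Its support lies in $B(x_a,3h)$ for some $x_a\in\Omega$. Let $B_a$ be the ball of Lemma 1(i) for $x_a$ and $K=3$, and put

$$O_a=\bigcup_{y\in\Omega\cap B(x_a,3h)}\operatorname{conv}(B_a\cup\{y\})\subset\Omega .$$

This open set has diameter $\lesssim h$ and is star-shaped with respect to $B_a$.

The function $\operatorname{div}(\chi_ag)$ vanishes in $\Omega\setminus O_a$. It has zero integral because $g$ has zero normal trace. So it equals $\operatorname{div}y_a$ for some $y_a\in H_0^1(O_a)^d$ with

$$h^{-1}\|y_a\|_{O_a}+\|\nabla y_a\|_{O_a}\lesssim h^{-1}\|g\|_{O_a}+\|\operatorname{div}g\|_{O_a}.$$

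The sets $O_a$ have bounded overlap, and $\sum_a\chi_a=1$ on $\Omega$. Hence $Ev=v^c+\sum_ay_a$ has the required properties. ∎

### Proof of Theorem 2(c)

Let $w\in H^2(\mathbb R^d)^d$ and $v\in V_h^0$. Testing (1) with $Ev$ shows that the numerator in $\mathcal R(w,p)$ equals

$$(\nu^{-1}f+\Delta w,Rv-Ev)_\Omega+(\nabla(u-w),\nabla Ev)_\Omega .$$

The field $Rv-Ev$ is divergence-free with zero normal trace, so $f$ may be replaced by $\mathbb Pf$. Lemma 10 gives

$$\mathcal R(w,p)\lesssim h\|\nu^{-1}\mathbb Pf\|_\Omega+h|w|_2+\|\nabla(u-w)\|_\Omega .$$

Let $\tilde u\in H^{1+\sigma}(\mathbb R^d)^d$ be a bounded extension of $u$. Define $w$ by restricting the Fourier transform of $\tilde u$ to frequencies $|\alpha|\le1/h$. By Plancherel's theorem,

$$A_h^2:=h^{-2}\|\tilde u-w\|_{\mathbb R^d}^2+|\tilde u-w|_1^2+h^2|w|_2^2\lesssim\int_{\mathbb R^d}\min(1,h^2|\alpha|^2)\,|\alpha|^2\,|\widehat{\tilde u}(\alpha)|^2\,d\alpha .$$

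Thus $A_h\lesssim h^\sigma\|u\|_{H^{1+\sigma}(\Omega)}$. By dominated convergence, $A_h\to0$ even when $\sigma=0$.

Since $\operatorname{div}u=0$ and $u|_\Gamma=0$, estimate (6) gives $\mathcal D_2(w)\lesssim A_h$. By (17) and the triangle inequality, $\mathcal E\lesssim A_h+h\|\nu^{-1}\mathbb Pf\|_\Omega$. ∎

### Proof of Theorem 2(d)

For $q\in Q_h$, definition (2) gives

$$\|\Pi_hp-q\|_h^2=(p-q,\Pi_hp-q)_\Omega-s_h(q,\Pi_hp-q).$$

Hence $\|p-\Pi_hp\|_\Omega\le2\|p-q\|_\Omega+s_h(q,q)^{1/2}$.

Let $\tilde p\in H^\sigma(\mathbb R^d)$ be a bounded extension of $p$. Choose $q_S\in P_{k-1}$ to be its Bramble–Hilbert polynomial on $D_S$. Then

$$\|p-q\|_\Omega^2+s_h(q,q)\lesssim\sum_S\|\tilde p-q_S\|_{D_S}^2\lesssim h^{2\sigma}\|p\|_{H^\sigma(\Omega)}^2 .$$

Finally, $\|\Pi_hp-p_h\|_\Omega\le\nu\mathcal E$. ∎

## 7. Approximate geometry

In computations, the physical domain $\Omega^\circ$ is usually replaced by a domain $\Omega$ with piecewise polynomial boundary. The constants in Theorem 1 and Lemma 9 depend on $\Omega$ only through $L$, $r_0$, $\operatorname{diam}\Omega$ and $C_\Omega$. We may therefore let $\Omega$ depend on $h$, provided these four quantities are uniformly controlled. Theorem 1 then holds unchanged, so the velocity remains exactly divergence-free and exactly invariant under gradient forces.

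**Theorem 3.** Let $(u^\circ,p^\circ)$ solve the Stokes problem on $\Omega^\circ$, and apply (4) on such a domain $\Omega$. Assume the following.

- For some $\delta\le h$, every point of $\Gamma$ is within $\delta$ of $\partial\Omega^\circ$, and every point of $\Omega\setminus\Omega^\circ$ is within $\delta$ of $\Gamma$.
- The fields $u^\circ$ and $p^\circ$ have extensions $w\in(H^{k+1}\cap W^{1,\infty})(\mathbb R^d)^d$ and $\pi\in H^1_{\rm loc}(\mathbb R^d)$. The additive constant in the pressure is chosen so that $\int_\Omega\pi=0$.
- On $\Omega\cup\Omega^\circ$ we have $f=\nu f_0+\nabla\pi$, with $f_0\in H^{k-1}(\mathbb R^d)^d$.

Then

$$\|\nabla_h(w-u_h)\|_\Omega+\nu^{-1}\|p_h-\Pi_h\pi\|_{\Omega_h}\lesssim h^k\big(|w|_{k+1}+|f_0|_{k-1}\big)+\delta h^{-1/2}\|\nabla w\|_{L^\infty}.$$

In particular, the order $h^k$ is retained when $\delta\lesssim h^{k+1/2}$. The field $f_0$ is an extension of $-\Delta u^\circ$ and records how the load is continued outside $\Omega^\circ$. If $\Omega\subset\Omega^\circ$, one can take $f_0=-\Delta w$.

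*Proof.* We first show that any $\psi\in H^m(\mathbb R^d)$ vanishing on $\Omega^\circ$, with $0\le m\le k$, satisfies

$$\|\psi\|_\Omega\lesssim h^m|\psi|_m.\tag{19}$$

By Lemma 1(i), each active $T$ is within distance $\lesssim h$ of a ball $B(z_0,2h)\subset\Omega$. Since $\delta\le h$, the ball $B=B(z_0,h)$ lies in $\Omega^\circ$. Let $D\supset T\cup B$ be a ball of radius $\simeq h$, and let $P$ be the Bramble–Hilbert polynomial of $\psi$ on $D$. Then $\|P\|_T\lesssim\|P\|_B=\|P-\psi\|_B$. Hence $\|\psi\|_T\lesssim h^m|\psi|_{m,D}$, and summing proves (19).

Apply (19) to $\operatorname{div}w$, and use $|w|\le\delta\|\nabla w\|_{L^\infty}$ on $\Gamma$. This gives

$$\mathcal D_{k+1}(w)\lesssim h^k|w|_{k+1}+\delta h^{-1/2}\|\nabla w\|_{L^\infty}.$$

The field $g=f_0+\Delta w$ vanishes on $\Omega^\circ$. By (11), the numerator in $\mathcal R(w,\pi)$ is $(g,Rv)_U$, where $U=\{x\in\Omega:\operatorname{dist}(x,\Gamma)\le h\}$. Integration along vertical segments in the charts gives $\|v^c\|_U\lesssim h\|\nabla v^c\|_\Omega$. Together with Lemma 3 and (10), this yields $\|Rv\|_U\lesssim h\|v\|_{1,h}$. By (19),

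$$\mathcal R(w,\pi)\lesssim h\|g\|_\Omega\lesssim h^k\big(|f_0|_{k-1}+|w|_{k+1}\big).$$

The result follows from (17). ∎
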